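\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\grlf}{\operatorname{Gr_{l.f.}}}
\newcommand{\rk}{\operatorname{\underline{rank}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}

\title[Locally free Caldero--Chapoton functions via Smith normal form]{Locally free Caldero--Chapoton functions\\ via Smith normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

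\begin{abstract}
Mou proved that locally free Caldero--Chapoton functions of indecomposable rigid modules over Gei\ss--Leclerc--Schr\"oer algebras give all non-initial cluster variables in rank 2 and in Dynkin types, and all those reached by almost sink and source mutations in any acyclic type. We give a short proof of these results. A Smith normal form and a torus action show that the functions of a module and of its reflection are the same Euler integral. No classification of rigid modules by roots is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster variables of Fomin and Zelevinsky \cite{FZ02} are defined by a rational recursion, yet they are Laurent polynomials in the initial variables. For Dynkin quivers, Caldero and Chapoton \cite{CC06} expressed their coefficients through Euler characteristics of quiver Grassmannians. Caldero and Keller \cite{CK06} did the same for all acyclic quivers.

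To treat skew-symmetrizable exchange matrices, Gei\ss, Leclerc and Schr\"oer \cite{GLS17} replaced the path algebra by an algebra $H$ with a truncated polynomial ring at each vertex. They attached a Laurent polynomial $X_M$ to every locally free $H$-module $M$ and proved a Caldero--Chapoton formula in Dynkin types by Lie-theoretic methods \cite{GLS18b}. Call a module \emph{exceptional} if it is locally free, indecomposable and rigid. Using reflection functors, Mou \cite{Mou} showed that the functions $X_M$ of exceptional modules
\begin{enumerate}
\item are precisely the non-initial cluster variables in rank 2;
\item are precisely the non-initial cluster variables in Dynkin types, which reproves the formula of \cite{GLS18b};
\item include, in every acyclic type, the non-initial cluster variables obtained by almost sink and source mutations.
\end{enumerate}
This paper gives a simpler proof of all three statements. We begin by formulating them.

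\subsection{Rank 2 cluster algebras}\label{sub:rank2}
For positive integers $b,c$, the cluster variables $x_t$ $(t\in\mathbb Z)$ of $\mathcal A(b,c)\subset\mathbb Q(x_1,x_2)$ are determined by
\[
x_{t-1}x_{t+1}=1+x_t^b\quad(t\text{ odd}),\qquad x_{t-1}x_{t+1}=1+x_t^c\quad(t\text{ even}).
\]
Let $H$ be the algebra of Section~\ref{sec:alg} for the Cartan matrix $\left(\begin{smallmatrix}2&-b\\-c&2\end{smallmatrix}\right)$, any symmetrizer, and the orientation $1\to2$. For a locally free module $M$ with rank vector $(m_1,m_2)$,
\[
X_M=x_1^{-m_1}x_2^{-m_2}\sum_{\br=(r_1,r_2)}\chi(\grlf(\br,M))\,x_1^{b(m_2-r_2)}x_2^{cr_1},
\]
where $\grlf(\br,M)$ is the variety of locally free submodules with rank vector $\br$.

\begin{theorem}[\cite{Mou}]\label{thm:rank2}
Suppose $bc\geq4$. The $x_t$ are pairwise distinct. For each $t\neq1,2$ there is an exceptional $H$-module $M(t)$, unique up to isomorphism, with $X_{M(t)}=x_t$. Every exceptional $H$-module is isomorphic to some $M(t)$.
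\end{theorem}

\subsection{Higher rank cluster algebras}
Let $C=(c_{ij})$ be a symmetrizable $n\times n$ Cartan matrix with symmetrizer $D$ and acyclic orientation $\Omega$. The exchange matrix $B=B(C,\Omega)$ has $b_{ij}=|c_{ij}|$ if $j\to i$, $b_{ij}=-|c_{ij}|$ if $i\to j$, and $b_{ij}=0$ otherwise. For a seed $\Sigma=(B,\bx)$ with cluster $\bx=(x_1,\dots,x_n)$, put
\[
p_j^+=\prod_{i\,:\,j\to i}x_i^{|c_{ij}|},\qquad p_j^-=\prod_{i\,:\,i\to j}x_i^{|c_{ij}|}.
\]
The mutated seed $\mu_k(\Sigma)=(\mu_k(B),\bx')$ has $x_i'=x_i$ for $i\ne k$ and
\[
x_kx_k'=p_k^++p_k^-.
\]
The cluster variables of $\mathcal A(B)$ are the members of all clusters obtained by iterated mutation.

If $k$ is a sink or a source, the matrix mutation only changes the signs in row and column $k$. Thus $\mu_k(B)=B(C,s_k(\Omega))$, where the acyclic orientation $s_k(\Omega)$ arises by reversing the arrows at $k$. A cluster variable is \emph{obtained by almost sink and source mutations} if it is produced by a sequence of mutations in which every step, except perhaps the last, takes place at a sink or source of the current orientation.

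\subsection{Locally free Caldero--Chapoton formulas}
Let $H=H(C,D,\Omega)$. The general definition of $X_M$ is recalled in Section~\ref{sec:cc}.

\begin{theorem}[\cite{Mou}]\label{thm:general}
Let $x$ be a non-initial cluster variable of $\mathcal A(B)$ obtained by almost sink and source mutations. Then $x=X_M$ for an exceptional $H$-module $M$, which is unique up to isomorphism.
\end{theorem}

\begin{theorem}[\cite{GLS18b,Mou}]\label{thm:dynkin}
For $C$ of Dynkin type, $M\mapsto X_M$ is a bijection from the isomorphism classes of exceptional $H$-modules to the non-initial cluster variables of $\mathcal A(B)$.
\end{theorem}

We keep Mou's strategy of comparing a module $M$ with its reflection $M'$ at a sink $k$ by forgetting the $k$-th component of a submodule. The main simplification is in that comparison. In \cite[\S4.2]{Mou}, the Euler characteristics of the fibers are computed with a tower of affine bundles over a Grassmannian. Two stratifications, one by injective hulls and one by maximal free submodules, are then matched. We observe instead that both fibers are governed by a single map of free modules. Once this map is diagonal, a torus reduces each fiber to a set of coordinate submodules, and we obtain
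\[
X_M(\bx)=\int w\;x_k^{\,u-\rho}\,(x_k')^{\,m_k-\rho}\,d\chi=X_{M'}(\bx').
\]
Here $u$ and $m_k$ are the ranks of the source and target of the map, $\rho$ is its number of non-zero diagonal entries, and $w$ is a monomial in the other variables.

The rest of the argument also shortens. One invariance statement, Corollary~\ref{cor:inv}, produces the required modules in all three theorems. The classification of exceptional modules by roots \cite{GLS17,GLS20}, on which \cite{Mou} relies, is not needed. Beyond textbook facts, we quote only the description of $H$-modules by bimodules and two standard properties of $\chi$. For Theorem~\ref{thm:dynkin} we also quote that in finite type every cluster variable lies on the bipartite belt.

\subsection{Other related work}
Computing cluster variables by reflections goes back to Caldero and Zelevinsky \cite{CZ06}. Derksen, Weyman and Zelevinsky \cite{DWZ10} used the method of forgetting one vertex for arbitrary mutations of quivers with potentials. Our torus action is the one that proves $X_{M\oplus N}=X_MX_N$ in \cite[\S3]{GLS18b}; the point here is that Smith normal form makes it available on the fibers. Lemmas~\ref{lem:orbit}, \ref{lem:pair} and~\ref{lem:exist} are known from \cite{GLS17,GLS18a,Gei18}, and we include short proofs. The Coxeter element argument in Section~\ref{sec:dynkin} is that of Bernstein, Gelfand and Ponomarev \cite{BGP73}.

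Mou and Su \cite{MS} have used the reflection recursion of \cite{Mou} to settle all affine types. Labardini-Fragoso and Mou \cite{LFM} prove locally free formulas for surfaces with orbifold points. Other skew-symmetrizable characters use group actions \cite{Dem11}, point counts over finite fields \cite{Rup15}, or, in the much more general recent framework of Fei \cite{Fei}, traces of monodromy on $\ell$-adic cohomology. None of these is used here.

\subsection{Organization}
Sections~\ref{sec:alg} and~\ref{sec:refl} treat the algebras and their reflection functors. Section~\ref{sec:cc} contains the key recursion. The rank 2, Dynkin and general theorems are deduced in Sections~\ref{sec:rank2}, \ref{sec:dynkin} and~\ref{sec:beyond}.

\section{The algebras $H(C,D,\Omega)$}\label{sec:alg}

\subsection{}
We work over $\mathbb C$, with finite-dimensional modules. The integer matrix $C$ has $c_{ii}=2$ and $c_{ij}\le0$ for $i\ne j$. The matrix $D=\operatorname{diag}(c_1,\dots,c_n)$ has positive integer diagonal entries, and $DC$ is symmetric. The orientation $\Omega$ chooses one of $i\to j$ and $j\to i$ whenever $c_{ij}<0$, without creating oriented cycles.

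The quiver of $H=H(C,D,\Omega)$ has a loop $\varepsilon_i$ at each vertex and, for each $j\to i$, exactly $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ arrows $\alpha$ from $j$ to $i$. The relations are
\[
\varepsilon_i^{c_i}=0,\qquad \varepsilon_i^{|c_{ji}|/g_{ij}}\alpha=\alpha\,\varepsilon_j^{|c_{ij}|/g_{ij}}.
\]

Put $H_i=\mathbb C[\varepsilon_i]/(\varepsilon_i^{c_i})$. We use the following description from \cite[\S5]{GLS17}. For $c_{ij}<0$ there is an $H_i$-$H_j$-bimodule ${}_iH_j$, independent of $\Omega$. It is free of rank $|c_{ij}|$ over $H_i$ and of rank $|c_{ji}|$ over $H_j$, and it is isomorphic to $\Hom_{H_j}({}_jH_i,H_j)$. An $H$-module is the same as a family of $H_i$-modules $M_i$ with $H_i$-linear maps
\[
M_{ij}\colon{}_iH_j\otimes_{H_j}M_j\to M_i\qquad(j\to i).
\]
By tensor-hom adjunction there are isomorphisms
\begin{equation}\label{eq:adj}
\Hom_{H_j}({}_jH_k\otimes P,\,N)\cong\Hom_{H_k}(P,\,{}_kH_j\otimes N),
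\end{equation}
natural in the $H_k$-module $P$ and the $H_j$-module $N$.

\subsection{}
A module $M$ is \emph{locally free} if every $M_i$ is free over $H_i$. The ranks $m_i$ then form its \emph{rank vector} $\rk M=\bm$. It is \emph{rigid} if $\Ext^1_H(M,M)=0$. We write $E_k$ for the module with $H_k$ at vertex $k$ and zero elsewhere. Its rank vector is the unit vector $\alpha_k$.

Direct summands of free $H_k$-modules are free. Since $H_k$ is a quotient of $\mathbb C[\varepsilon_k]$, every map between free $H_k$-modules has a \emph{Smith normal form}: in suitable bases its matrix is diagonal, with entries that are zero or powers of $\varepsilon_k$. In particular, a map whose reduction modulo $\varepsilon_k$ has maximal rank is surjective or split injective.

\subsection{}
Fix free modules $M_i$ of ranks $m_i$. The isomorphism classes of locally free modules with rank vector $\bm$ are the orbits of $G=\prod_i\operatorname{Aut}_{H_i}(M_i)$ on the vector space
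\[
\Rep(\bm)=\bigoplus_{j\to i}\Hom_{H_i}({}_iH_j\otimes M_j,M_i).
\]
Set
\[
q(\bm)=\dim G-\dim\Rep(\bm)=\sum_ic_im_i^2-\sum_{j\to i}c_i|c_{ij}|m_im_j=\tfrac12\bm^TDC\bm .
\]
This form does not depend on $\Omega$. It is invariant under the simple reflections $s_k(\bm)=\bm-(C\bm)_k\,\alpha_k$.

\begin{lemma}\label{lem:orbit}
A locally free module $M$ with rank vector $\bm$ satisfies
\[
\dim\End_H(M)-\dim\Ext^1_H(M,M)=q(\bm).
\]
If $M$ is rigid, its orbit in $\Rep(\bm)$ is open. Hence a rigid locally free module is determined up to isomorphism by its rank vector.
\end{lemma}

\begin{proof}
Consider the linear map
\[
\delta\colon\bigoplus_i\End_{H_i}(M_i)\to\Rep(\bm),\qquad (f_i)\mapsto\big(f_iM_{ij}-M_{ij}(1\otimes f_j)\big).
\]
Its kernel is $\End_H(M)$. A self-extension of $M$ splits at every vertex, so its structure maps are block triangular. Their off-diagonal blocks form an arbitrary element of $\Rep(\bm)$, and changing the splittings changes this element by the image of $\delta$. Thus $\operatorname{coker}\delta=\Ext_H^1(M,M)$, which gives the formula.

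The orbit of $M$ has dimension $\dim G-\dim\End_H(M)$, which equals $\dim\Rep(\bm)$ when $M$ is rigid. Finally, two non-empty Zariski open subsets of $\Rep(\bm)$ always meet.
\end{proof}

In particular $E_k$ is exceptional, since $\Rep(\alpha_k)=0$.

\section{Reflection functors}\label{sec:refl}

\subsection{Sink and source reflections}
Let $k$ be a sink of $\Omega$, hence a source of $s_k(\Omega)$, and put $H'=H(C,D,s_k(\Omega))$. The two orientations agree away from $k$. For a module $M^\circ$ on the vertices other than $k$, let
\[
V=\bigoplus_{j\to k}{}_kH_j\otimes M_j^\circ .
\]
An extension of $M^\circ$ to an $H$-module $M$ is given by an $H_k$-linear map $\varphi\colon V\to M_k$. By \eqref{eq:adj}, an extension to an $H'$-module $M'$ is given by an $H_k$-linear map $\iota\colon M'_k\to V$. The reflection functors of \cite{GLS17} pass between the two: $F_k^+(M)$ is given by the kernel of $\varphi$, and $F_k^-(M')$ by the cokernel of $\iota$.

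\begin{definition}
Locally free extensions $M$ and $M'$ of the same $M^\circ$ form a \emph{reflection pair} $(M,M')$ if the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow M_k'\overset{\iota}{\longrightarrow}V\overset{\varphi}{\longrightarrow}M_k\longrightarrow0
\end{equation}
is exact.
\end{definition}

If $M$ is locally free and $\varphi$ is surjective, then $\varphi$ splits and $(M,F_k^+(M))$ is a reflection pair. If $M'$ is locally free and $\iota$ is split injective, then $(F_k^-(M'),M')$ is one.

\subsection{Reflections of exceptional modules}

\begin{lemma}\label{lem:pair}
For a reflection pair $(M,M')$ we have $\rk M'=s_k(\rk M)$, and $M$ is exceptional if and only if $M'$ is.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:ses}, as $V$ is free of rank $\sum_{j\neq k}|c_{kj}|m_j$. Also by \eqref{eq:ses}, both $\End_H(M)$ and $\End_{H'}(M')$ are the algebra of those endomorphisms of $M^\circ$ whose action on $V$ preserves $\ker\varphi=\operatorname{im}\iota$. So indecomposability is preserved. Rigidity is preserved by Lemma~\ref{lem:orbit} and the invariance of $q$.
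\end{proof}

\begin{lemma}\label{lem:exist}
Every exceptional module over $H$ or $H'$ that is not isomorphic to $E_k$ belongs to a reflection pair.
\end{lemma}

\begin{proof}
Let $M$ be an exceptional $H$-module. The condition that $\varphi$ have maximal rank modulo $\varepsilon_k$ defines a non-empty, open, $G$-stable subset of $\Rep(\bm)$. This subset contains the open orbit, so $\varphi$ is surjective or split injective. If it is not surjective, a complement of its image is a non-zero free $H_k$-module. As $k$ is a sink, this complement is a direct summand of $M$, and so $M\cong E_k$.

For an exceptional $H'$-module $M'$, the same argument shows that $\iota$ is split injective or surjective. If it is not split injective, its kernel is a non-zero free summand of $M'_k$. As $k$ is a source, this kernel is a direct summand of $M'$, and so $M'\cong E_k$.
\end{proof}

\section{Locally free Caldero--Chapoton functions}\label{sec:cc}

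\subsection{The functions $X_M$}
Let $M$ be locally free with rank vector $\bm$. Its locally free submodules with rank vector $\br$ form a quasi-projective variety $\grlf(\br,M)$. Written out, \cite[Definition~1.1]{GLS18b} reads
\begin{equation}\label{eq:cc}
X_M(\bx)=\prod_ix_i^{-m_i}\sum_{0\le\br\le\bm}\chi(\grlf(\br,M))\prod_j(p_j^+)^{r_j}(p_j^-)^{m_j-r_j}.
\end{equation}
In the term of index $\br$, the exponent of $x_i$ is therefore
\begin{equation}\label{eq:exp}
-m_i+\sum_{j\,:\,j\to i}|c_{ij}|\,r_j+\sum_{j\,:\,i\to j}|c_{ij}|\,(m_j-r_j).
\end{equation}
For every vertex $i$, the function
\begin{equation}\label{eq:Ek}
X_{E_i}(\bx)=(p_i^++p_i^-)/x_i
\end{equation}
is the cluster variable produced by the mutation at $i$.

\begin{lemma}\label{lem:unique}
An exceptional module $M$ is determined up to isomorphism by $X_M$, and $X_M$ is none of $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Number the vertices so that $j\to i$ implies $i<j$. Order Laurent monomials lexicographically, comparing the exponents of $x_1$ first. We claim that the least monomial occurring in $X_M$ is
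\begin{equation}\label{eq:least}
\prod_ix_i^{-m_i}\prod_{j\text{ not a sink}}(p_j^-)^{m_j}.
\end{equation}
If $m_j\ne0$ at an isolated vertex $j$, then $M\cong E_j$ and $X_M=2/x_j$, as claimed. Otherwise isolated vertices can be ignored. We then have $p_j^+=1<p_j^-$ at a sink, and $p_j^+>p_j^-$ at every other vertex. So the least monomial in \eqref{eq:cc} comes from a single $\br$, which has $r_j=m_j$ at the sinks and $r_j=0$ elsewhere. The corresponding Grassmannian is one point, which proves the claim.

The exponent of $x_i$ in \eqref{eq:least} is $-m_i$ plus a fixed linear combination of $m_1,\dots,m_{i-1}$. Hence $X_M$ determines $\bm$, and so determines $M$ by Lemma~\ref{lem:orbit}. The exponent is negative for the first $i$ with $m_i\neq0$, so $X_M$ is not a polynomial.
\end{proof}

\begin{remark}
In \cite[\S4.1]{Mou}, $\bm$ is read off from the denominator of $X_M$, on the ground that $\prod_j(p_j^-)^{m_j}$ and $\prod_j(p_j^+)^{m_j}$ are coprime. This can fail at a vertex that is neither a sink nor a source. In type $A_3$ with $3\to2\to1$ and $\bm=(1,1,1)$, the two products are $x_2x_3$ and $x_1x_2$. Lemma~\ref{lem:unique} avoids the issue.
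\end{remark}

\subsection{The key recursion}
We use two standard facts about complex varieties. First, if a torus $T$ acts algebraically on $Y$, then $\chi(Y)=\chi(Y^T)$ \cite{BB73}. Second, for a morphism $\pi\colon Y\to Z$, the function $N\mapsto\chi(\pi^{-1}(N))$ on $Z$ is constructible and
\begin{equation}\label{eq:fubini}
\chi(Y)=\int_Z\chi(\pi^{-1}(N))\,d\chi,
\end{equation}
where $\int_Zf\,d\chi=\sum_a\chi(f^{-1}(a))\,a$; see \cite[Proposition~1]{Mac74}.

\begin{lemma}\label{lem:smith}
Let $\psi\colon U\to W$ be a map between free $H_k$-modules of ranks $u$ and $m$, whose Smith normal form has $\rho$ non-zero entries. With $P$ ranging over free submodules of rank $e$, we have
\begin{align*}
\sum_e\chi\{P\subset W\mid \psi(U)\subset P\}\;z^{m-e}&=(1+z)^{m-\rho},\\
\sum_e\chi\{P\subset U\mid \psi(P)=0\}\;z^{e}&=(1+z)^{u-\rho}.
\end{align*}
\end{lemma}

\begin{proof}
Choose bases $(a_i)$ of $U$ and $(f_i)$ of $W$ with $\psi(a_i)=\varepsilon_k^{d_i}f_i\neq0$ for $i\le\rho$ and $\psi(a_i)=0$ for $i>\rho$. The torus $(\mathbb C^*)^m$ rescaling the $f_i$ preserves $\psi(U)$. The torus $(\mathbb C^*)^u$ rescaling the $a_i$ preserves $\ker\psi$. So these tori act on the two families of varieties, and it suffices to count fixed points.

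A fixed $P$ is the direct sum of its intersections with the weight spaces $H_kf_i$, respectively $H_ka_i$. Each intersection is a summand of $P$, hence free, hence zero or the whole weight space. The fixed points are therefore spanned by subsets of the basis. In the first case the subset must contain $f_1,\dots,f_\rho$. In the second it must avoid $a_1,\dots,a_\rho$. The remaining basis vectors can be chosen freely.
\end{proof}

\begin{proposition}[\cite{Mou}]\label{prop:key}
Let $(M,M')$ be a reflection pair at the sink $k$, and let $\bx'$ be the cluster obtained from $\bx$ by mutation at $k$. Then $X_M(\bx)=X_{M'}(\bx')$.
\end{proposition}

\begin{proof}
Put $z=\prod_{i\ne k}x_i^{|c_{ik}|}$, so that $x_kx_k'=1+z$. Let $Z$ be the disjoint union of the locally free Grassmannians of $M^\circ$. Forgetting the vertex $k$ maps the locally free Grassmannians of both $M$ and $M'$ to $Z$. By \eqref{eq:fubini}, it is enough to show that the two fibers over each $N\in Z$ contribute equally.

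Let $N$ have ranks $(r_j)_{j\neq k}$. The submodule
\[
U=\bigoplus_{j\to k}{}_kH_j\otimes N_j\subset V
\]
is free of rank $u=\sum_{j\ne k}|c_{kj}|r_j$. Let $\psi\colon U\to M_k$ be the restriction of $\varphi$, and let $\rho$ be as in Lemma~\ref{lem:smith}. For $i\neq k$, the terms of \eqref{eq:exp} not involving the vertex $k$ are the same for $M$ and $M'$. They give a common monomial $w=w(N)$ in the variables $x_i$, $i\ne k$.

The fiber for $M$ consists of the free submodules $P\subset M_k$ containing $\psi(U)$. By \eqref{eq:exp}, one of rank $e$ carries the monomial $w\,x_k^{u-m_k}z^{m_k-e}$. By Lemma~\ref{lem:smith}, this fiber contributes
\[
w\,x_k^{u-m_k}(1+z)^{m_k-\rho}=w\,x_k^{u-\rho}(x_k')^{m_k-\rho}.
\]

By the naturality of \eqref{eq:adj}, the fiber for $M'$ consists of the free submodules $P\subset M_k'$ with $\iota(P)\subset U$. By \eqref{eq:ses}, these are the free submodules of $U$ killed by $\psi$. Since $V$ has rank $m_k+m_k'$, the exponent \eqref{eq:exp} of $x_k'$ is $-m_k'+(m_k+m_k'-u)=m_k-u$. So a submodule of rank $e$ carries the monomial $w\,(x_k')^{m_k-u}z^e$. By Lemma~\ref{lem:smith}, this fiber contributes
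\[
w\,(x_k')^{m_k-u}(1+z)^{u-\rho}=w\,x_k^{u-\rho}(x_k')^{m_k-\rho}.
\]
The two contributions agree.
\end{proof}

For a seed $\Sigma=(B(C,\Omega),\bx)$, consider the following subset of the ambient field:
\[
\mathcal E(\Sigma)=\{x_1,\dots,x_n\}\cup\{X_M(\bx)\mid M\text{ an exceptional }H(C,D,\Omega)\text{-module}\}.
\]

\begin{corollary}\label{cor:inv}
Let $k$ be a sink or a source of $\Omega$, and let $\bx'$ be the cluster of $\mu_k(\Sigma)$.
\begin{enumerate}
\item If $M\not\cong E_k$ is exceptional, then its reflection $M'=F_k^\pm(M)$ is exceptional, has rank vector $s_k(\rk M)$, and satisfies $X_M(\bx)=X_{M'}(\bx')$.
\item $\mathcal E(\Sigma)=\mathcal E(\mu_k(\Sigma))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines Lemmas~\ref{lem:exist} and~\ref{lem:pair} with Proposition~\ref{prop:key}.

For (2), mutation is an involution, so it suffices to show $\mathcal E(\Sigma)\subset\mathcal E(\mu_k(\Sigma))$. The only elements not covered by (1) are $x_i=x_i'$ for $i\neq k$, $x_k=X_{E_k}(\bx')$, and $X_{E_k}(\bx)=x_k'$.
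\end{proof}

From now on $\Sigma$ denotes the initial seed.

\section{The rank 2 case}\label{sec:rank2}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
We first show that the $x_t$ are distinct. Fix $s$. The elements $x_s,x_{s+1}$ are algebraically independent, and every $x_t$ is a subtraction-free expression in them. Specialize $x_s=x_{s+1}=1$, and put $\ell_t=\sqrt b\,\log x_t$ for odd $t$ and $\ell_t=\sqrt c\,\log x_t$ for even $t$. The exchange relations give $\ell_{t-1}+\ell_{t+1}>\sqrt{bc}\,\ell_t$. As $\sqrt{bc}\geq2$, induction yields
\[
0=\ell_s=\ell_{s+1}<\ell_{s+2}<\ell_{s+3}<\cdots.
\]
So $x_t\neq x_s$ for $t\ge s+2$, and $x_{s+1}\ne x_s$ by independence.

In rank 2 every mutation takes place at a sink or a source. By Corollary~\ref{cor:inv}(2), every $x_t$ lies in $\mathcal E(\Sigma)$. For $t\neq1,2$ this gives $M(t)$, which is unique by Lemma~\ref{lem:unique}.

Conversely, let $M$ be exceptional with rank vector $\bm$. We show by induction on $m_1+m_2$, for all seeds at once, that $X_M$ is a cluster variable. By Lemma~\ref{lem:orbit},
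\[
\sum_kc_km_k(C\bm)_k=2q(\bm)=2\dim\End_H(M)>0,
\]
so $(C\bm)_k>0$ for some $k$. If $M\cong E_k$, we are done by \eqref{eq:Ek}. Otherwise Corollary~\ref{cor:inv}(1) replaces $M$ by an exceptional module with the same function and the smaller rank vector $s_k(\bm)$. Thus $X_M=x_t$ for some $t$. Lemma~\ref{lem:unique} now gives $t\ne1,2$ and $M\cong M(t)$.
\end{proof}

\begin{remark}
These are the modules constructed in \cite{Mou}. Indeed, for $t\geq3$ the variable $x_t$ is some $X_{E_i}$ in the seed with cluster $\{x_{t-2},x_{t-1}\}$. It belongs to none of the clusters between this one and the initial one. So Corollary~\ref{cor:inv}(1) applies at every step back to $\Sigma$ and gives $M(t)\cong(F^+)^{t-3}(E_i)$. Likewise $M(-t)\cong(F^-)^t(E_i)$ for $t\ge0$ and suitable $i$.
\end{remark}

\section{Dynkin cases}\label{sec:dynkin}

Suppose that $C$ is of Dynkin type. Then $q$ is positive definite and the underlying graph is a forest. An orientation is \emph{bipartite} if every vertex is a sink or a source. The \emph{bipartite belt} of a seed with such an orientation consists of the seeds obtained by repeatedly mutating at all sinks, or at all sources. We use the following theorem of Fomin and Zelevinsky \cite{FZ03}, \cite[Proposition~11.1]{FZ07}: \emph{for a bipartite seed of Dynkin type, every cluster variable belongs to a seed on its bipartite belt.}

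\begin{proof}[Proof of Theorem~\ref{thm:dynkin}]
Number the vertices so that $j\to i$ implies $i<j$. Any single arrow can be reversed by reflections at sinks: cut the forest at that arrow, and reflect in increasing order at the vertices of the component containing its head. Hence sink mutations lead from $\Sigma$ to a bipartite seed. By the quoted theorem and Corollary~\ref{cor:inv}(2), every cluster variable lies in $\mathcal E(\Sigma)$. In view of Lemma~\ref{lem:unique}, it remains to show that $X_M$ is a cluster variable for every exceptional $M$.

Reflect $M$ along the sequence $1,\dots,n,1,\dots,n,\dots$, in which each vertex is a sink when its turn comes. If at some step $k$ the current module is $E_k$, then $X_M$ is a cluster variable by Corollary~\ref{cor:inv}(1) and \eqref{eq:Ek}. Suppose this never happens. Put $\gamma=s_n\cdots s_1$ and $\bm=\rk M$. Then all $\gamma^t\bm$ with $t\geq0$ are non-zero vectors in $\mathbb N^n$.

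As an integral isometry of a positive definite form, $\gamma$ has finite order $h$. So $\mathbf d=\sum_{t=0}^{h-1}\gamma^t\bm$ is a non-zero vector fixed by $\gamma$. Since $s_k$ changes only the $k$-th coordinate, every $s_k$ fixes $\mathbf d$. Hence $C\mathbf d=0$, contradicting positive definiteness.
\end{proof}

\section{Beyond Dynkin and rank 2 cases}\label{sec:beyond}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The variable $x$ is produced by one mutation, say at $i$, from a seed $\Sigma'$ that is joined to $\Sigma$ by sink and source mutations. By \eqref{eq:Ek}, $x$ is the function $X_{E_i}$ of $\Sigma'$. Corollary~\ref{cor:inv}(2) therefore gives $x\in\mathcal E(\Sigma')=\mathcal E(\Sigma)$. As $x$ is not initial, it equals $X_M$ for an exceptional $H$-module $M$, which is unique by Lemma~\ref{lem:unique}.
\end{proof}

\begin{thebibliography}{GLS18b}

\bibitem[BB73]{BB73}
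A.~Bia\l ynicki-Birula, \emph{On fixed point schemes of actions of multiplicative and additive groups}, Topology \textbf{12} (1973), 99--103.

\bibitem[BGP73]{BGP73}
I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev, \emph{Coxeter functors, and Gabriel's theorem}, Uspehi Mat. Nauk \textbf{28} (1973), no.~2, 19--33.

\bibitem[CC06]{CC06}
P.~Caldero and F.~Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. \textbf{81} (2006), 595--616.

\bibitem[CK06]{CK06}
P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 983--1009.

\bibitem[CZ06]{CZ06}
P.~Caldero and A.~Zelevinsky, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. \textbf{6} (2006), 411--429.

\bibitem[Dem11]{Dem11}
L.~Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory \textbf{14} (2011), 1087--1162.

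\bibitem[DWZ10]{DWZ10}
H.~Derksen, J.~Weyman, and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[Fei]{Fei}
J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

\bibitem[FZ02]{FZ02}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ03]{FZ03}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[FZ07]{FZ07}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[Gei18]{Gei18}
C.~Gei\ss, \emph{Quivers with relations for symmetrizable Cartan matrices and algebraic Lie theory}, Proceedings of the ICM, Rio de Janeiro 2018, Vol.~II, World Scientific, 2018, 99--124.

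\bibitem[GLS17]{GLS17}
C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.

\bibitem[GLS18a]{GLS18a}
C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizer}, Int. Math. Res. Not. IMRN (2018); arXiv:1511.05898.

\bibitem[GLS18b]{GLS18b}
C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices V: Caldero--Chapoton formulas}, Proc. Lond. Math. Soc. (3) \textbf{117} (2018), 125--148.

\bibitem[GLS20]{GLS20}
C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. \textbf{295} (2020), 1245--1277.

\bibitem[LFM]{LFM}
D.~Labardini-Fragoso and L.~Mou, \emph{Gentle algebras arising from surfaces with orbifold points, Part II: Locally free Caldero--Chapoton functions}, arXiv:2309.16061.

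\bibitem[Mac74]{Mac74}
R.~D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem[Mou]{Mou}
L.~Mou, \emph{Locally free Caldero--Chapoton functions via reflections}, arXiv:2206.02289. Section numbers refer to the version of June 2022.

\bibitem[MS]{MS}
L.~Mou and X.~Su, \emph{Generic bases of skew-symmetrizable affine type cluster algebras}, arXiv:2409.03954.

\bibitem[Rup15]{Rup15}
D.~Rupel, \emph{Quantum cluster characters for valued quivers}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7061--7102.

\end{thebibliography}

\end{document}
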